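\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\begin{center}
{\huge Deterministic Range Counting in Geometric}\\[4pt]
{\huge Data Streams in Nearly Optimal Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much memory a deterministic streaming algorithm needs in order to count the points in every halfspace with additive error $\e n$. For $n$ points from the grid $[U]^d$, with $n$ and $U$ at least a fixed power of $1/\e$, the answer is
\[
\e^{-2d/(d+1)}\lg n+\e^{-1}\lg U
\]
bits, up to a factor polylogarithmic in $1/\e$ alone. The upper bound holds for all semialgebraic ranges of constant complexity, and for boxes the exponent $2d/(d+1)$ drops to~$1$. Thus the number of words depends on neither $n$ nor $U$, and is essentially the size of an offline $\e$-approximation. For halfspaces and boxes, this was previously known only on the line. If the summary has to consist of points of the stream, we pay a factor polynomial in $\lg\lg U$, and the number of words still does not depend on~$n$. We apply these results to Tukey depth, regression depth, simplicial depth, the Theil--Sen estimator and the least median of squares.
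\end{abstract}

%=====================================================================
\section{Introduction}

A device that watches a long stream of measurements can remember very little of it. When the measurements are points, a natural thing to remember is enough to estimate the fraction of points in any halfspace, box or ball. Such a summary answers range counting queries, and many robust statistics can be read from it.

With randomness, a sample whose size depends only on the error $\e$ does the job. With access to all the data, one can choose an even smaller sample deterministically. The difficulty arises when we want a guarantee that never fails and have only one pass. Bagchi, Chaudhary, Eppstein and Goodrich~\cite{bceg} showed that polylogarithmically many points then suffice. Their summary grows with the length of the stream, because it is compressed again each time the stream doubles and the errors add up.

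We show that this growth is unnecessary for points with integer coordinates, in any fixed dimension, and we find the right amount of memory. Throughout, the points come from $[U]^d=\{1,\dots,U\}^d$, the number of points seen so far is $n$, and a \emph{word} has $\Theta(\lg n+\lg U)$ bits. The notation $\tO$ hides a factor $\lg^{O(1)}(1/\e)$ and nothing that depends on $n$ or~$U$.

\subsection{Related Work on Streaming Range Counting}

The algorithm of~\cite{bceg} uses merge and reduce. If offline $\e$-approximations have about $\e^{-\alpha}$ points, this method keeps about $\e^{-\alpha}\lg^{1+\alpha}n$ points. Suri, T\'oth and Zhou~\cite{stz} gave summaries tailored to boxes and halfspaces, and their deterministic bounds also have polylogarithmic factors in~$n$. The spatial partitions of Hershberger et al.~\cite{hsst} have size independent of $n$, but their number of words grows at least like $\lg U$. For randomized algorithms $\tO(\e^{-\alpha})$ words suffice; see Agarwal et al.~\cite{achpwy}. Wang, Woodruff, Xie and Zhou~\cite{wwxz} recently removed the dependence of the number of words on $n$ for clustering and subspace embeddings, using random sampling and compact encodings.

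On the line the problem is that of maintaining quantiles, and it is well understood. Greenwald and Khanna~\cite{gk} keep $O(\e^{-1}\lg\e n)$ items, which Cormode and Vesel\'y~\cite{cv} proved optimal for deterministic algorithms that only compare items. Some use of the coordinates is therefore needed for results like ours. The q-digest~\cite{sbas} uses $O(\e^{-1}\lg U)$ words. Gupta, Singhal and Wu~\cite{gsw} reduced this to $O(\e^{-1})$ words, and Wang~\cite{wang} proved that their bound in bits is optimal. These two papers are the closest to ours. From~\cite{gsw} we take the idea of a cheaply encoded outer structure that supplies a small universe to an inner sketch. From~\cite{wang} we use a lower bound for parallel counters.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that uses
\[
\tO(\e^{-\alpha}\lg n+\e^{-1}\lg U)
\]
bits for any semialgebraic family of ranges whose offline $\e$-approximations have size $\tO(\e^{-\alpha})$. One can always take $\alpha=2d/(d+1)$, and $\alpha=1$ for boxes. For halfspaces we prove a matching lower bound (Theorem~\ref{thm:lower}), with no logarithmic loss. For fixed $\e$ the complexity is thus $\Theta(\lg n+\lg U)$ bits. The summary describes a set of grid points, which need not have appeared in the stream. We also give a version for $\e$-nets (Theorem~\ref{thm:net}), and a version that outputs points of the stream and uses $\tO(\e^{-\alpha})(\lg\lg U)^{O(1)}$ words (Theorem~\ref{thm:sample}).

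The algorithm divides the stream into about $\e^{-1}\lg U$ rounds. In each round it replaces the points by the cells of a cutting that contain them. A range suffers only if it cuts cells that receive many points. When this happens we double its weight, so that later cuttings avoid it, as in the constructions of Welzl~\cite{welzl} and Matou\v{s}ek~\cite{mat}. The cuttings are never stored. A cell can be named with $O(\lg(1/\e))$ bits, and a short log of such names determines the weights and hence the next cutting. It remains to summarize an arbitrarily long round using far fewer counters than there are cells. Section~\ref{sec:small} does this for arbitrary set systems.

We measure memory as the number of bits carried from one arrival to the next, which is the branching program model of~\cite{wang}. Our update and query procedures are finite searches. In contrast to~\cite{bceg,gsw}, we do not bound their running time or scratch space. We leave open an efficient implementation, the removal of the $\lg(1/\e)$ factors, and whether the $\lg\lg U$ factors in Theorem~\ref{thm:sample} are needed.

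%=====================================================================
\section{Preliminaries on $\e$-Approximations and Cuttings}

Let $X=[U]^d$ and let $\R$ be a nonempty family of subsets of $X$, called \emph{ranges}. We assume that $\R$ is \emph{semialgebraic}: membership in each range is a Boolean function of the signs of $s$ real polynomials of degree at most $D$. We fix one such description for each range. Hidden constants may depend on $d$, $s$ and $D$.

The map $\phi$ that lists all monomials of degree at most $D$ sends $X$ into a space $\mathbb{R}^{d'}$ of constant dimension, where the polynomials become affine functions. Affine functions take $O(q^{d'+1})$ sign patterns on $q$ points. Hence $\R$ induces $(2q)^{O(1)}$ subsets on any $q$ points, and $\rho=\lceil\lg|\R|\rceil$ is $O(\lg U)$.

We treat multisets as measures. For a signed measure $\sigma$ and a function $y$, write $\|\sigma\|=\max_{R\in\R}|\sigma(R)|$ and $\sigma(y)=\sum_p\sigma(p)y(p)$. Let $\xi$ be the multiset of the $n$ points of the stream. A multiset $\sigma$ of $k$ points of $X$ is a \emph{weak $\e$-approximation} if $\|\sigma/k-\xi/n\|\le\e$. It is an \emph{$\e$-approximation} if in addition all its points occur in $\xi$; repetitions serve as weights. A \emph{weak $\e$-net} is a subset of $X$ that meets every range $R$ with $\xi(R)\ge\e n$.

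We only compare measures of equal total mass, so we may close $\R$ under complements. One-sided error bounds then become two-sided. We assume that $\e$ is below a suitable constant and prove error bounds of $O(\e)$, which suffices after rescaling. We put $J=\lceil\lg(1/\e)\rceil$. Whenever an algorithm needs an object that is known to exist, it selects one by a fixed rule.

A finite set system $(P,\F)$ is \emph{$(b,\eta,\Delta)$-roundable} if, for every $1\le j\le b$ and every distribution $\mu$ on $P$, there is a multiset $\sigma$ of $j$ elements of the support of $\mu$ with
\begin{equation}\label{eq:round}
\sigma(F)\ \ge\ (1-\eta)\,j\,\mu(F)-\Delta\qquad\text{for all }F\in\F .
\end{equation}
This property passes to subsets of $P$. We say that $\R$ has \emph{exponent} $\alpha\in[1,2]$ if, for some constant $c\ge1$, the system $(X,\R)$ is $(b,0,\Delta_b)$-roundable for every $b$, where $\Delta_b=c\,b^{1-1/\alpha}\lg^c(2b)$. In that case every distribution is within $\e$ of the uniform distribution on a multiset of $\tO(\e^{-\alpha})$ points of its support.

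\begin{lemma}\label{lm:exponent}
Every semialgebraic family has exponent $2d/(d+1)$. Axis-parallel boxes have exponent~$1$.
\end{lemma}
\begin{proof}
This is a standard consequence of discrepancy bounds. Add $X$ as a range. Any $q$ ranges divide $X$ into $O(q^d)$ classes~\cite{pr}. By the dual shatter function bound~\cite{mww}, any $q$ points therefore have a two-coloring of discrepancy $O(q^{1/2-1/2d}\sqrt{\lg q})$. (For $d=1$ the discrepancy is $O(1)$.) For boxes the discrepancy is $\lg^{O(1)}q$~\cite{nikolov}. Such a coloring lets us halve a multiset exactly, with error at most twice the discrepancy. Approximate $\mu$ by a multiset of $2^ij$ points, with $i$ large, and halve it $i$ times. The rescaled errors form a series dominated by its term for the last halving.
\end{proof}

\begin{lemma}\label{lm:chernoff}
A system with at most $q\ge3$ sets is $(b,\eta,(\ln q)/\eta)$-roundable for all $b$ and all $0<\eta<1$. In particular, for any distribution $\mu$ and any $0<p\le1$, some $O(p^{-1}\ln q)$ elements of its support meet every set $F$ with $\mu(F)\ge p$.
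\end{lemma}
\begin{proof}
Sample $j$ elements from $\mu$, and put $m=j\mu(F)$ and $\Delta=(\ln q)/\eta$. By the Chernoff bound, \eqref{eq:round} fails for $F$ with probability at most $\exp(-(\eta m+\Delta)^2/2m)\le e^{-2\eta\Delta}=q^{-2}$. For the second claim take $\eta=1/2$.
\end{proof}

We use merge and reduce, but only on short sequences. A \emph{block of height $j$} is an interval of integers $\{i2^j+1,\dots,(i+1)2^j\}$. Its two halves are its \emph{children}. Suppose that distributions $\mu_1,\dots,\mu_{2^h}$ on a $(b,\eta,\Delta)$-roundable system arrive one at a time. When a block $I$ is completed, we compute a distribution $\sigma_I$ by rounding to $b$ elements and normalizing. What we round is $\mu_t$ if $I=\{t\}$, and otherwise the average of the distributions of the two children. We keep only the maximal completed blocks, of which there are at most $h+1$. We call this structure a \emph{tree of size $b$}. Its \emph{content} is $\sum_I|I|\sigma_I$, summed over the maximal completed blocks. Induction on the height gives the following.

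\begin{observation}[Merge and Reduce]\label{ob:tree}
If $I$ has height $j$ and $\mu_I$ is the average of the $\mu_t$ with $t\in I$, then $\sigma_I(F)\ge(1-(j+1)\eta)\mu_I(F)-(j+1)\Delta/b$ for all $F$.
\end{observation}

The next observation lets us assume that the stream is long and that a bound on its length is known.

\begin{observation}[Epochs]\label{ob:epochs}
Fix an integer $T$. Suppose that for every $M$ there is an algorithm that reads at most $TM$ points and always holds a measure of the same mass as the multiset read, and within $\gamma TM$ of it. Then $J+1$ copies of it, each with $M\le n$, and $O(\lg n+\lg U)$ further bits maintain a measure of mass $n$ within $(2\gamma+\e)n$ of $\xi$.
\end{observation}
\begin{proof}
Let epoch $i$ consist of the points numbered $2^i$ to $2^{i+1}-1$. Run the algorithm on it with $M=2^i$, inserting each point $T$ times, and divide the result by $T$. The errors sum to at most $2\gamma n$. Keep only the current epoch and the $J$ before it. The older epochs contain fewer than $\e n$ points, whose mass we place on the first point of the stream.
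\end{proof}

A range \emph{cuts} a simplex in $\mathbb{R}^{d'}$ if one of its $s$ affine functions is positive at one vertex and negative at another. A \emph{cell} is a nonempty set $C\subseteq X$ together with a simplex, of any dimension, that contains $\phi(C)$ in its relative interior. We also fix a \emph{representative} point in $C$. A range cuts a cell if it cuts its simplex. If $R$ does not cut $C$, then each of its polynomials has constant sign on $C$, so $R$ contains all of $C$ or none of it. Write $Z_R$ for the set of cells cut by $R$. Since cutting depends only on signs at vertices, the sets $Z_R$ induce $(2q)^{O(1)}$ subsets on any $q$ cells.

\begin{lemma}\label{lm:cutting}
For every distribution $w$ on $\R$ and $0<\delta\le1/2$, there is a partition of $X$ into $\delta^{-O(1)}$ cells, each of which is cut by ranges of total weight at most $\delta$.
\end{lemma}
\begin{proof}
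Give the weight $w(R)$ to each of the at most $s$ hyperplanes of $R$. The cutting lemma~\cite{cf,mat} subdivides a simplex containing $\phi(X)$ into $O((s/\delta)^{d'})$ simplices, such that the interior of each meets at most a $\delta/s$ fraction of the weight of the hyperplanes. A hyperplane that separates two vertices of a face meets the interior of the simplex. Assign each point of $\phi(X)$ to a face that contains it in its relative interior.
\end{proof}

%=====================================================================
\section{Some Tools for Small Universes}\label{sec:small}

We now summarize a stream over a set system with $N$ elements, using a number of counters that does not depend on the length of the stream. The key fact is that some fixed half of the elements can stand in for \emph{any} $b$ distinct elements.

The proof uses a version of Sauer's lemma for partial functions. A family of partial functions to $\{0,1\}$ \emph{shatters} a set $G$ if every labeling of $G$ is the restriction of some member that is defined on all of $G$.

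\begin{lemma}[Alon, Hanneke, Holzman and Moran {\cite[Theorem 12]{ahhm}}]\label{lm:ahhm}
If a family of partial functions on at most $N$ elements, $N\ge2$, shatters no set of size $2j$, then there are $2^{O(j\lg^2N)}$ total functions such that each member of the family extends to one of them.
\end{lemma}

\begin{lemma}[Thinning]\label{lm:thin}
Let $(P,\F)$ be $(b,\eta,\Delta)$-roundable, where $2\le b\le|P|\le N$, $0\le\eta\le1/8$ and $\Delta\ge1$. There is a nonempty set $Y\subseteq P$ with $|Y|\le|P|/2$ and the following property. For every set $B$ of $b$ elements of $P$ there is a multiset $\sigma_B$ of $b$ elements of $Y$ with
\[
\sigma_B(F)\ \ge\ (1-5\eta)|B\cap F|-O(\Delta\lg^3N)\qquad\text{for all }F\in\F .
\]
\end{lemma}
\begin{proof}
Let $\mathcal{Y}$ be the convex hull of the indicator functions of the sets in $\F$. Fix $1\le j\le b$. For $y\in\mathcal{Y}$ and $\theta\ge0$, define a partial function that labels $p$ with
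\[
0\ \text{ if }\ y(p)\le\theta,\qquad\qquad 1\ \text{ if }\ (1-4\eta)y(p)\ge\theta+3\Delta/j .
\]
We claim that these functions shatter no set $G$ of size $2j$. Round the uniform distribution on $G$ to a multiset $\sigma$ of $j$ elements, with support $S$. Averaging \eqref{eq:round} shows that every $y\in\mathcal{Y}$ satisfies
\[
\sum_{p\in G}\Bigl(\frac{1-\eta}{2}-\sigma(p)\Bigr)y(p)\ \le\ \Delta .
\]
The coefficients sum to $-\eta j$. They are negative on $S$, and equal to $(1-\eta)/2$ on the at least $j$ points of $G\setminus S$. Suppose that $(y,\theta)$ labels $S$ with $0$ and $G\setminus S$ with $1$. Then $y\le\theta$ on $S$, and $y\ge\theta+4\eta\theta+3\Delta/j$ on $G\setminus S$. So the sum is at least
\[
-\eta j\theta+\frac{1-\eta}{2}\,j\,\Bigl(4\eta\theta+\frac{3\Delta}{j}\Bigr)\ \ge\ \frac32(1-\eta)\Delta\ >\ \Delta .
\]
This contradiction proves the claim.

By Lemma~\ref{lm:ahhm} there is a family $\mathcal{A}_j$ of $2^{O(j\lg^2N)}$ subsets of $P$ such that, for each $(y,\theta)$, some member contains all points labeled $1$ and none labeled $0$. Form $Y$ from $\lfloor|P|/2\rfloor$ independent uniform draws from $P$. It misses a given set $A$ with probability at most $e^{-|A|/3}$. Let $\lambda=C\lg^2N$ for a large constant $C$. By the union bound we can fix $Y$ so that, for every $j\le b$, it meets every member of $\mathcal{A}_j$ of size at least $j\lambda$.

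Now take any $y\in\mathcal{Y}$, and put $\theta=\max_Yy$ and $g=(1-4\eta)y-\theta$. All of $Y$ is labeled $0$, so the corresponding member of $\mathcal{A}_j$ misses $Y$. Hence fewer than $j\lambda$ points have $g\ge3\Delta/j$. It follows that the $i$th largest value of $g$ is at most $6\Delta\lambda/i$ for every $i\le b$: take $j=\lfloor i/\lambda\rfloor$ if $i\ge\lambda$, and use $g\le1$ otherwise. Summing over $i$, every $b$-element set $B$ satisfies
\[
b\max_Yy\ \ge\ (1-4\eta)\sum_{p\in B}y(p)-O(\Delta\lg^3N).
\]
This holds for every $y\in\mathcal{Y}$. By the minimax theorem there is a distribution $\mu$ on $Y$ with $b\mu(F)\ge(1-4\eta)|B\cap F|-O(\Delta\lg^3N)$ for all $F\in\F$. Round $\mu$ to $b$ elements to obtain $\sigma_B$.
\end{proof}

The resulting algorithm resembles that of Misra and Gries~\cite{mg}. Where they discard $b$ distinct items, we move them into a smaller universe.

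\begin{lemma}[Counters]\label{lm:counters}
Let $(P,\F)$ be $(b,\eta,\Delta)$-roundable, where $|P|\le N$, $b,N\ge2$, $0\le\eta\le1/8$ and $\Delta\ge1$. There is a deterministic algorithm that, after reading a multiset $\zeta$ of $m$ elements, holds a multiset $\sigma$ of $m$ elements with
\[
\sigma(F)\ \ge\ (1-5\eta\lg N)\,\zeta(F)-O\Bigl(\frac{\Delta\lg^4N}{b}\Bigr)m\qquad\text{for all }F\in\F .
\]
It uses $O(b\lg N\cdot\lg(Nm))$ bits.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:thin} repeatedly to get $P=P_0\supset P_1\supset\dots\supset P_\ell$, stopping as soon as $|P_\ell|<b$. Then $\ell\le\lg N$. Level $i$ holds a multiset $\sigma_i$ on $P_i$, and $\sigma=\sum_i\sigma_i$. A new element enters level $0$. While some level $i$ contains a set $B$ of $b$ distinct elements, remove one copy of each and add $\sigma_B$ to level $i+1$. After each update every level has fewer than $b$ distinct elements, which gives the space bound.

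Moves preserve the number of elements and only go upward, so at most $m/b$ moves leave each level. For a set $F$, let $\Psi=\sum_i(1-5\eta)^{\ell-i}\sigma_i(F)$. The arrival of an element of $F$ raises $\Psi$ by $(1-5\eta)^\ell\ge1-5\eta\lg N$. A move lowers it by at most $O(\Delta\lg^3N)$. There are at most $\ell m/b$ moves, and $\sigma(F)\ge\Psi$.
\end{proof}

%=====================================================================
\section{Computing Approximations in Geometric Streams}

\begin{theorem}\label{thm:main}
Let $\R$ be a semialgebraic family on $[U]^d$ with exponent $\alpha$. A deterministic one-pass algorithm, which is not told $n$, maintains a state of
\[
\tO(\e^{-\alpha}\lg n+\e^{-1}\lg U)
\]
bits from which a weak $\e$-approximation of size $\tO(\e^{-\alpha})$ can be recovered at any time.
\end{theorem}

It suffices to maintain a measure of mass $n$ within $O(\e n)$ of $\xi$, since we can round it when a query comes. By Observation~\ref{ob:epochs} we need only handle one epoch. Let $T$ be the least power of two that is at least $(J+1)\rho2^J$. The epoch has at most $T$ \emph{rounds} of $M$ points each, and blocks will be blocks of rounds.

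In round $t$ we use a partition $\Xi_t$ of $X$, obtained from Lemma~\ref{lm:cutting} with $\delta=\e^2$. It has at most $N=\e^{-O(1)}$ cells, so $\lg N=O(J)$. Each point belongs to one cell of the partition of its round. Call the point \emph{bad} for $R$ if $R$ cuts this cell. A point that is not bad lies in $R$ exactly when the representative of its cell does. The algorithm has three parts.

\paragraph{The estimator.} This part summarizes the representatives. During a round it applies Lemma~\ref{lm:counters} to the representatives of $\Xi_t$, with the ranges $\R$ and with $\eta=0$. We choose $b=\tO(\e^{-\alpha})$ so that the error term $O(\Delta_b\lg^4N/b)$ is at most $\e$. At the end of the round the resulting distribution is passed to a tree of height $\lg T$. The size of this tree is $k=\tO(\e^{-\alpha})(\lg T)^{O(1)}$, chosen so that $(\lg T+1)\Delta_k/k\le\e$. A point in the tree is stored as a round number and a cell number.

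\paragraph{The monitor.} This part detects ranges with many bad points. It works with the cells and the sets $Z_R$, and it starts afresh in every block of height $J$. Such a block has at most $2^JN$ cells. By Lemma~\ref{lm:chernoff} this system is $(b',\eta,O(J/\eta))$-roundable for all $b'$. Choose $\eta=\Theta(1/J)$ so that $5\eta\lg N+(J+1)\eta\le1/2$, and let $b'$ be a large constant times $2^JJ^6$. During a round the monitor applies Lemma~\ref{lm:counters} to the cells of $\Xi_t$. It then passes the resulting distribution to a tree of height $J$ and size $b'$.

For a completed block $I$ of height $j\le J$, let $g_I$ be the distribution computed by this tree, and let $x_I(R)$ be the fraction of the points of $I$ that are bad for $R$. Lemma~\ref{lm:counters} and Observation~\ref{ob:tree} give
\[
g_I(Z_R)\ \ge\ x_I(R)/2-O(J^6/b')\ \ge\ x_I(R)/2-2^{-J-2}.
\]
Call $I$ \emph{heavy} for $R$ if it contains at least $M$ points that are bad for $R$. Then $x_I(R)\ge2^{-j}$, and so $g_I(Z_R)\ge2^{-j-2}$. Lemma~\ref{lm:chernoff} therefore lets us compute from $g_I$ a set $V_I$ of $O(2^jJ)$ cells, all from rounds in $I$, such that
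\begin{equation}\label{eq:net}
\text{if $I$ is heavy for $R$, then $R$ cuts a cell of $V_I$.}
\end{equation}

\paragraph{The log.} We keep every $V_I$ until the epoch is discarded. A cell of $V_I$ is recorded by the position of its round within $I$ and its number within that round, which takes $O(J)$ bits. For $0\le j\le J$, let $f_j(R)$ be the number of completed blocks $I$ of height $j$ such that $R$ cuts a cell of $V_I$. Define
\[
W_j=\sum_{R\in\R}2^{f_j(R)},\qquad w_j(R)=\frac{2^{f_j(R)}}{W_j},\qquad w=\frac1{J+1}\sum_{j=0}^Jw_j .
\]
The partition $\Xi_t$ is the one that Lemma~\ref{lm:cutting} gives for $w$ at the start of round $t$. The log entries written before round $t$ refer only to $\Xi_1,\dots,\Xi_{t-1}$. By induction on $t$, the log thus determines all the partitions used so far, with their simplices and representatives. It also determines the chains $P_0\supset P_1\supset\cdots$ used by the counters. None of these is stored. Figure~\ref{fig:alg} summarizes the algorithm.

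\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
When a point arrives in round $t$:
\begin{enumerate}\itemsep0pt
\item Recompute $\Xi_t$ from the log and find the cell $C$ that contains the point.
\item Insert the representative of $C$ into the estimator's counters, and $C$ into the monitor's counters.
\item If the round is now complete:
\begin{enumerate}\itemsep0pt
\item Pass the two distributions held by the counters to the two trees, and reset the counters.
\item For each block $I$ of height at most $J$ that ends here, append $V_I$ to the log.
\end{enumerate}
\end{enumerate}
On a query, return $M$ times the content of the estimator's tree, plus the multiset in its counters.
\end{minipage}}
\caption{The algorithm for one epoch.}\label{fig:alg}
\end{figure}

\paragraph{Correctness.} We first bound the weights. The distribution $w_j$ does not change during a block $I$ of height $j$, and $w_j\le(J+1)w$ throughout. So each cell of $V_I$ is cut by ranges of $w_j$-weight at most $(J+1)\delta$. Completing $I$ therefore multiplies $W_j$ by at most $1+O(2^jJ^2\delta)$. There are at most $T/2^j$ such blocks and $T=O(J\rho/\e)$, so
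\[
f_j(R)\ \le\ \lg W_j\ \le\ \rho+O(TJ^2\e^2)\ =\ \rho+O(\rho J^3\e)\ \le\ 2\rho .
\]
By \eqref{eq:net}, at most $2\rho$ completed blocks of each height $j\le J$ are heavy for any given $R$.

Now fix $R$ and any moment of the epoch. Partition the completed rounds into at most $T/2^J$ blocks of height $J$ and at most $J$ lower blocks. As long as some piece is heavy and has positive height, replace it by its two children. This happens at most $2\rho J$ times. Each final piece is a single round or is not heavy, so it contains at most $M$ bad points. The same is true of the unfinished round. The number of points that are bad for $R$ is therefore at most
\[
M\,(T/2^J+J+2\rho J+1)\ \le\ 4TM/2^J\ \le\ 4\e TM .
\]
So the multiset of representatives is within $4\e TM$ of the multiset of points. The estimator's counters add an error of at most $\e TM$, and so does its tree. The total error is at most $6\e TM$, as required by Observation~\ref{ob:epochs}.

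\paragraph{Space.} The two sets of counters take $\tO(\e^{-\alpha}\lg(2M))$ bits, and $M\le n$. The monitor's tree takes $\tO(\e^{-1})$ bits, and the position in the epoch takes $O(\lg(TM))$. The log takes
\[
\sum_{j=0}^J\frac{T}{2^j}\cdot O(2^jJ^2)\ =\ \tO(\e^{-1}\lg U)
\]
bits. The estimator's tree takes $\tO(\e^{-\alpha})(\lg T)^{O(1)}$ bits. If $\lg U\le\e^{-4}$, then $\lg T=O(J)$ and this is $\tO(\e^{-\alpha})$. Otherwise $\e^{-\alpha}\le\sqrt{\lg U}$ and $\lg T=O(\lg\lg U)$, so it is $O(\lg U)$. Keeping $J+1$ epochs completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Nets}

A net needs only one-sided estimates, and for these the exponent does not matter.

\begin{theorem}\label{thm:net}
For every semialgebraic family, a weak $\e$-net of size $O(\e^{-1}\lg(1/\e))$ can be maintained deterministically in $\tO(\e^{-1}(\lg n+\lg U))$ bits.
\end{theorem}
\begin{proof}
We change only the estimator, which now rounds by Lemma~\ref{lm:chernoff}. Its counters use the monitor's parameters $b'$ and $\eta$. Its tree involves at most $TN$ points. For it we take $\eta=1/(4\lg T+4)$ and size $\e^{-1}(\lg T)^{O(1)}$, so that it loses a factor of at most $3/4$ and an additive $\e$. The counters lose a factor of at most $1/2$ and an additive $\e$. The bound on bad points is unchanged. Adding the epochs as in Observation~\ref{ob:epochs} gives a measure $\sigma$ of mass $n$ with $\sigma(R)\ge\frac38\xi(R)-O(\e n)$ for all $R$. An $\e$-net for $\sigma$ of the stated size exists~\cite{hw}, and it is a weak $O(\e)$-net for the stream. The space analysis is as before, with $\alpha=1$.
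\end{proof}

\subsection{Sampling Points of the Stream}

We can use Theorem~\ref{thm:main} as a guide for choosing actual points of the stream. The selection rule is a herding step~\cite{welling} with an exponential potential.

\begin{theorem}\label{thm:sample}
Let $\R$ be a semialgebraic family on $[U]^d$, $U\ge4$, with exponent $\alpha$. An $\e$-approximation of size $\tO(\e^{-\alpha})$ can be maintained deterministically in $\tO(\e^{-\alpha})\bigl(\lg n+\lg U\,(\lg\lg U)^{O(1)}\bigr)$ bits.
\end{theorem}
\begin{proof}
Let $K$ be the least power of two that is at least $\rho/\e^2$. By Observation~\ref{ob:epochs} it suffices to handle at most $K$ segments of $M$ points each, with an estimate supported on points of the stream. We measure mass in units of $M$. Let $\mu_t$ be the distribution of segment $t$. A fresh run of Theorem~\ref{thm:main} on this segment gives a distribution $\nu_t$ with $\|\nu_t-\mu_t\|\le\e$. We also select one point $q_t$ of the segment, as described below.

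We feed the distributions $\nu_t$ to one tree and the point masses at $q_t$ to another. Let $A$ and $B$ be their contents. Both trees store coordinates explicitly. Their size $k=\tO(\e^{-\alpha})(\lg K)^{O(1)}$ is chosen so that $(\lg K+1)\Delta_k/k\le\e$. Rounding a block $I$ changes the content by at most $|I|\Delta_k/k$ in norm, so in each tree the norms of these changes sum to at most $\e K$. This also gives the claimed space bound.

At the start of segment $t$, put
\[
\Phi=\sum_{R\in\R}e^{\e(A(R)-B(R))},\qquad \pi_R=\frac{e^{\e(A(R)-B(R))}}{\Phi},\qquad y=\sum_{R\in\R}\pi_R\mathbf{1}_R .
\]
The trees determine $y$ and do not change during the segment. Let $q_t$ be a point of the segment that maximizes $y$; to find it we keep only the best point so far. Then $y(q_t)\ge\mu_t(y)\ge\nu_t(y)-\e$. Since $e^z\le1+z+z^2$ for $|z|\le1$, adding $\nu_t$ to $A$ and $q_t$ to $B$ multiplies $\Phi$ by at most
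\[
1+\e\,(\nu_t(y)-y(q_t))+\e^2\ \le\ 1+2\e^2 .
\]
All the roundings together multiply $\Phi$ by at most $e^{2\e^2K}$. Hence $\ln\Phi\le\rho+4\e^2K\le5\e^2K$ at all times, and $\|A-B\|\le5\e K$. Also $A$ is within $2\e K$ of the sum of the $\mu_t$ over completed segments. Place the mass of the unfinished segment, which is at most $1\le\e K$, on its best point so far. Together with $B$, this is a measure on points of the stream with error at most $8\e K$. Rounding it on a query keeps it on these points.
\end{proof}

%=====================================================================
\section{Applications to Robust Statistics}

The summaries of Theorem~\ref{thm:main} consist of grid points, so they are accurate for query ranges with arbitrary real parameters. Every statistic below can be approximated deterministically in $\tO(\e^{-2d/(d+1)})$ words, whatever the length of the stream.

\paragraph{Tukey Depth and Regression Depth.} The Tukey depth of a point is the least fraction of the data in a halfspace containing it. The regression depth of a hyperplane is the least fraction in a double wedge bounded by it and by a vertical hyperplane. Both are minima of range counts, so a weak $\e$-approximation gives them within $\e$. A deepest point or fit for the summary has depth within $2\e$ of the optimum.

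\paragraph{Least Median of Squares.} Following~\cite{bceg}, take the smallest ball, or the thinnest slab, that holds a fraction $\frac12+\e$ of the summary. It holds at least half of the data, and it is no larger than any ball or slab that holds a fraction $\frac12+2\e$ of the data.

\paragraph{Simplicial Depth and the Theil--Sen Estimator.} These statistics count tuples of points, and the usual product argument~\cite{bcm} applies. Let $\Gamma\subseteq X^m$ be such that fixing any $m-1$ arguments leaves a range of $\R$. Replacing one factor at a time gives $|\mu^m(\Gamma)-\nu^m(\Gamma)|\le m\|\mu-\nu\|$ for all distributions $\mu$ and $\nu$. Tuples that use a stream position twice have probability $O(m^2/n)$, and while $n\le1/\e$ we can store the whole stream.

For the simplicial depth of $q$, fix $d$ vertices. The positions of the last vertex that put $q$ in the convex hull form the whole space or a cone with $d$ generators. So we obtain the simplicial depth within $O(\e)$ in every dimension. For the Theil--Sen estimator, fix one point in the plane. The points that form with it a slope below a given value make up a double wedge. So $\tO(\e^{-4/3})$ words give the normalized rank of every slope within $O(\e)$.

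%=====================================================================
\section{A Lower Bound on Halfspace Range Counting}

We show that both terms of Theorem~\ref{thm:main} are necessary for halfspaces.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ there is a constant $C$ such that the following holds for $\e\le1/C$ and $n,U\ge\e^{-C}$. A deterministic algorithm that estimates the fraction of the stream in every halfspace within $\e$ must use
\[
\Omega(\e^{-2d/(d+1)}\lg n+\e^{-1}\lg U)
\]
bits on some stream of at most $n$ points from $[U]^d$.
\end{theorem}

The case $d=1$, which is due to~\cite{gsw,wang}, shows that our bound for boxes is also optimal up to factors of $\lg(1/\e)$. For the general case we reduce from the following problem.

\begin{lemma}[Wang~\cite{wang}]\label{lm:wang}
Let $m\ge3k$. A deterministic algorithm that reads $m$ vectors from $\{0,1\}^k$ and then estimates every coordinate of their sum within $m/3$ needs $\Omega(k\lg m)$ bits. This holds even if its transitions may depend on the number of vectors read.
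\end{lemma}

We need many halfspaces whose counts can be controlled independently with few points. We find them by combining Alexander's inequality~\cite{alexander} with a selection argument in the style of restricted invertibility~\cite{bt}.

\begin{lemma}\label{lm:cube}
Let $P=[r]^d$ and $K=r^d\ge4$. There are $k=\lfloor K/4\rfloor$ halfspaces $H_1,\dots,H_k$, each splitting $P$, with the following property. For every $v\in\{0,1\}^k$ there is a signed measure $x_v$ on $P$ with $x_v(H_i)=2v_i-1$ for all $i$, and with $\|x_v\|_1\le\Lambda$, where $\Lambda=\Theta(r^{(d+1)/2})$.
\end{lemma}
\begin{proof}
Let $L$ be the space of signed measures on $P$ with total mass zero. Bound a halfspace $H$ by a random hyperplane, drawn from the motion-invariant measure on hyperplanes that meet a ball of radius $r\sqrt d$ containing $P$. It separates $p$ from $q$ with probability $c_1|p-q|/r$. (The $c_i$ are positive constants depending on $d$.) For $x\in L$ we have $x(H)^2=-x(H)x(P\setminus H)$. Using $|z|=c_2\int(1-\cos\langle\omega,z\rangle)|\omega|^{-d-1}d\omega$, we get
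\begin{equation}\label{eq:alex}
\mathbb{E}\,x(H)^2=-\frac{c_1}{2r}\sum_{p,q}x(p)x(q)|p-q|
=\frac{c_1c_2}{2r}\int_{\mathbb{R}^d}\frac{|\hat x(\omega)|^2}{|\omega|^{d+1}}\,d\omega\ \ge\ \frac{c_3}{r}\|x\|_2^2 ,
\end{equation}
where $\hat x(\omega)=\sum_px(p)e^{i\langle\omega,p\rangle}$. The last step is Parseval's identity on $[-\pi,\pi]^d$.

Let $a_H$ be the orthogonal projection to $L$ of the indicator of $H\cap P$, so that $x(H)=\langle x,a_H\rangle$ for $x\in L$. By \eqref{eq:alex} these vectors span $L$. Choose $\ell=\lfloor K/2\rfloor$ of them, $a_1,\dots,a_\ell$, that span a parallelepiped of maximum volume. They are nonzero, so their halfspaces split $P$. The span of any $\ell-1$ of them has codimension at least $K/2$ in $L$. Summing \eqref{eq:alex} over an orthonormal basis of its complement shows that some $a_H$ has squared distance at least $c_3K/2r$ from this span. By maximality, so does the omitted vector $a_i$. Hence the basis $u_1,\dots,u_\ell$ of their span that is dual to $a_1,\dots,a_\ell$ satisfies $\|u_i\|_2^2\le2r/(c_3K)$.

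For uniformly random signs $\chi_i$, the measure $x=\sum_i\chi_iu_i$ has $\langle x,a_i\rangle=\chi_i$ and $\mathbb{E}\|x\|_2^2\le r/c_3$. So at least half of the sign vectors give $\|x\|_1\le\sqrt K\|x\|_2\le\sqrt{2Kr/c_3}=\Lambda$. By Sauer's lemma, a family of at least $2^{\ell-1}$ sign vectors shatters some $\lfloor\ell/2\rfloor=k$ coordinates. Keep the halfspaces with these indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $r$ as large as possible subject to $\e\Lambda\le1/16$. Then $k=\Theta(\e^{-2d/(d+1)})$. Put $Q=4K$, and round $Qx_v$ to the nearest integer vector $z_v$. Since $\Lambda\ge1$,
\[
|z_v(H_i)-Q(2v_i-1)|\le Q/8,\qquad\|z_v\|_1\le2Q\Lambda .
\]

Negative mass will go to a translate $P+\tau$. Let $h_i$ be a unit normal of $H_i$, and let $h_0$ be the first coordinate vector. We want $|\langle h_i,\tau\rangle|>r\sqrt d$ for all $0\le i\le k$. For $\tau$ uniform in $[Z]^d$, each condition fails with probability at most $(2rd+1)/Z$. So a suitable $\tau$ exists with $Z=O(kr)=O(\e^{-2})$, and $P+\tau$ fits in the grid. Now $P+\tau$ lies entirely inside or entirely outside each $H_i$. The same holds for $P$ and each $H_i+\tau$, and a hyperplane separates $P$ from $P+\tau$.

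Given $m=\lfloor n/(2Q\Lambda)\rfloor$ vectors, we process each vector $v$ by inserting the positive part of $z_v$ on $P$ and the negative part on $P+\tau$. The stream has at most $2Q\Lambda m\le n$ points. Let $z$ be the sum of the $z_v$. The number of points of the first copy in $H_i$ is the count of $H_i$, minus the size of the second copy if $H_i$ contains it. The number of points of the second copy in $H_i+\tau$ is found in the same way. Thus four queries determine $z(H_i)$ within $4\e\cdot2Q\Lambda m\le Qm/2$.

If $s_i$ is the $i$th coordinate of the sum of the input vectors, then $z(H_i)$ is within $Qm/8$ of $Q(2s_i-m)$. So we learn $s_i$ within $5m/16<m/3$. For large enough $C$ we have $m\ge\max(3k,\sqrt n)$, and Lemma~\ref{lm:wang} gives the first term.

For the second term, insert $g=\lfloor1/(3\e)\rfloor$ distinct points on an axis-parallel line. All counts are then estimated within $1/3$, so the state determines the set. This requires $\lg\binom Ug=\Omega(\e^{-1}\lg U)$ bits.
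\end{proof}

%=====================================================================
\end{document}
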